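# Bose-Einstein condensation of atomic polaritons in a biconical waveguide cavity beyond the ideal-gas model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive Bose-Einstein condensation (BEC) in a biconical waveguide cavity from the multimode Hamiltonian of two-level atoms and light. The atoms are not bosonized, and the ratios of temperature, red detuning and collective coupling are arbitrary. For a finite cavity below threshold, the photon density matrix equals that of a Hopfield model with thermally reduced coupling, up to an explicit error. For a large atomic reservoir this gives the exact critical line and condensate fraction. The known ideal-polariton formula is the low-temperature limit of this line; at resonance and high temperature it overestimates the critical photon number by a factor $\sqrt2$. Above threshold, where the atoms saturate, we prove a sharp criterion for every power-law trap. The condensate fraction tends to one if and only if the atom number grows faster than the squared cavity length, and to zero if and only if it grows more slowly.

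## I. INTRODUCTION

Condensation in one dimension (1D) is fragile. An ideal gas in a potential $|z|^\nu$ has a transition only for $\nu<2$ [1], and even weak repulsion can leave a quasicondensate with a fluctuating phase [2]. Polaritons and cavity photons are convenient for studying these effects because of their small mass, see e.g. [3–5].

Chestnov *et al.* [6] proposed to condense atomic polaritons in a biconical waveguide cavity (BWC) and predicted critical temperatures of several hundred kelvin. They replaced the atoms by bosons, discarded the upper polariton branch, and treated the lower branch as an ideal gas of constant mass. This requires weakly excited atoms and a thermal energy far below the branch splitting. As noted in [6], the two energies are about equal for the rubidium system considered there.

Later work includes perturbative self-energy corrections for photons in a microtube [7], finite-size corrections for the ideal photon gas [8], and the single-mode superradiant transition [9]. The effect of a finite reservoir of emitters has been described by statistical and free-energy models [10,11]. Closest to our approach is the mean-field and Gaussian theory of two-level systems in a planar cavity [12]. Rigorous solutions of Dicke models [13] keep the set of modes fixed, while proofs of BEC for trapped interacting gases, e.g. [14], concern bosons with a pair potential. To our knowledge, BEC has not been proved for saturable atoms coupled to a growing number of thermally populated waveguide modes.

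In the present paper we give such a proof. Section II defines the model. In Sec. III we bound the error of the Gaussian theory in a finite cavity (Result 1) and obtain the critical line and condensate fraction (Result 2). In Sec. IV we find the necessary and sufficient condition for true BEC above threshold (Result 3). Section V summarizes the results and their limits.

## II. TWO-LEVEL ATOMS IN THE WAVEGUIDE CAVITY

Following [6], we keep one transverse mode of a lossless waveguide of radius $R_0/(1+\alpha|z|^\nu)$. A photon then has a mass $m$ and moves in the potential $U|z|^\nu$, where $U=mc^2\alpha$. The bicone corresponds to $\nu=1$. We set $\hbar=k_B=1$, $\beta=1/T$, and measure energies from the cutoff at $z=0$.

The effective-mass description holds only for small wave numbers. We therefore divide the cavity into cells $x=-L,\dots,L$ of an arbitrary fixed length $a$. The one-photon Hamiltonian $h$ is defined by

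$$
\langle v,hv\rangle=t\sum_{x=-L}^{L-1}|v_{x+1}-v_x|^2+\sum_xV_x|v_x|^2,\qquad V_x=V|x/L|^\nu, \tag{1}
$$

with $t=1/(2ma^2)$ and $V=U(aL)^\nu$.

Atom $j$ is at rest in cell $x_j$ and has coupling $g_j\ge0$. The detuning of the cutoff from the atomic line is $\Delta\le0$. Let $\mathcal N_x$ count the photons and excited atoms in cell $x$. In the rotating-wave approximation $\mathcal N=\sum_x\mathcal N_x$ is conserved. We assume that collisions establish the state $e^{-\beta K}/Z$, where $K=H-\mu\mathcal N$ reads

$$
K=\sum_{xy}(h+\lambda)_{xy}a_x^\dagger a_y+\omega\sum_j\sigma_j^+\sigma_j^--\sum_jg_j\left(a_{x_j}\sigma_j^++a_{x_j}^\dagger\sigma_j^-\right). \tag{2}
$$

Here $\lambda=-\mu>0$ and $\omega=|\Delta|+\lambda$. The atom-field interaction of [6] is a truncated Holstein-Primakoff expansion of that in (2).

We characterize the state by its photon density matrix,

$$
\gamma_{xy}=\langle a_y^\dagger a_x\rangle,\qquad N=\operatorname{Tr}\gamma,\qquad N_0=\|\gamma\|. \tag{3}
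$$

Unlike the number of lower-branch polaritons, these quantities remain well defined in a saturated medium. BEC means that the largest eigenvalue $N_0$ is a nonvanishing fraction of $N$ [15].

Except in Result 1, each cell contains $\rho$ atoms with $g_j=\kappa/\sqrt\rho$, where $\kappa>0$ is the collective coupling. We define

$$
s=\tanh\frac{\beta\omega}2,\qquad\chi=\frac{\kappa^2s}{\omega},\qquad F(\mu)=\lambda-\chi. \tag{4}
$$

As $\mu$ increases, $\lambda$ decreases and $\chi$ increases. Hence $F$ has a single zero $\mu_c<0$, the usual mean-field threshold, cf. [12,13].

In the limit $L,\rho\to\infty$ we keep $T,\kappa,\Delta,t,V,\nu$ fixed. Below, $c$ and $C$ denote positive constants independent of $L$ and $\rho$.

## III. THERMODYNAMICS OF POLARITONS AT ARBITRARY COUPLING

Consider first a finite cavity with arbitrary $x_j$ and $g_j$. We compare (2) with a Hopfield model, marked by a superscript $H$. It is obtained by replacing $\sigma_j^+\sigma_j^-$ by $b_j^\dagger b_j$ and, in the coupling, $\sigma_j^-$ by $\sqrt s\,b_j$, with bosonic $b_j$. This is the Gaussian approximation for the normal state, cf. [12].

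The one-particle matrix of this model is positive definite precisely when its Schur complement is:

$$
G^{-1}\equiv h+\lambda-\frac s\omega\sum_jg_j^2|x_j\rangle\langle x_j|>0. \tag{5}
$$

We assume (5). Then $G$ is the photon block of the inverse one-particle matrix. Since $1/u-1/2\le(e^u-1)^{-1}\le1/u$, we have, as quadratic forms,

$$
TG-\tfrac12\le\gamma^H\le TG. \tag{6}
$$

Let $R$ be the partition function divided by its value at zero coupling. Its Dyson series is

$$
R=\sum_{\{n_j\}}\int P\,\prod_j\frac{g_j^{2n_j}}{(n_j!)^2}\,W_{n_j}. \tag{7}
$$

Atom $j$ emits at $n_j$ times $\tau$ and absorbs at $n_j$ times $\tau'$, all integrated over $[0,\beta]$. The factors $P$ and $W_{n_j}$ are the free time-ordered averages of the photon operators and of the operators of atom $j$. The series for $R\gamma_{xy}$ differs only by an extra $a_y^\dagger a_x$ in $P$.

Because $h$ has no positive off-diagonal entries, all free photon propagators are nonnegative, and so is $P$. Also $W_n\ge0$. The series converges in each finite-dimensional eigenspace of $\mathcal N$, and positivity allows us to sum in any order.

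A direct calculation gives $W_1=D(\tau-\tau')$, where $D$ is $\beta$-periodic and

$$
D(\tau)=\frac{e^{-\omega\tau}}{1+e^{-\beta\omega}}\le1,\qquad0<\tau<\beta. \tag{8}
$$

The operators $\sigma^\pm$ of a single atom obey fermionic anticommutation relations. By Wick's theorem, $W_n$ is therefore, up to sign, a determinant with entries $\pm D$. It is bounded by the corresponding permanent:

$$
0\le W_n\le\operatorname{per}\left[D(\tau_i-\tau_k')\right]_{i,k=1}^n, \tag{9}
$$

with equality for $n\le1$. Now $D$ is exactly $s$ times the free propagator of $b_j$. Replacing each $W_n$ by the permanent thus turns (7) into the series for $R^H$.

The two series differ only in terms for which $\sum_jn_j(n_j-1)/2\ge1$. Multiply $g_j^2$ by a variable $y_j$, and let $\partial_j$ denote differentiation in $y_j$, evaluated where all these variables equal 1. Comparing term by term, we obtain

$$
0\le R^H-R\le\frac12\sum_j\partial_j^2R^H,\qquad
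0\le R^H\gamma^H_{xy}-R\gamma_{xy}\le\frac12\sum_j\partial_j^2\left(R^H\gamma^H_{xy}\right). \tag{10}
$$

The right-hand sides involve only the Gaussian model. Let $\mathcal G_{xy}(\tau)\ge0$ be its photon propagator, so that $\mathcal G(0^-)=\gamma^H$ and $\int_0^\beta\mathcal G\,d\tau=G$. Let $\Sigma_j$ be the kernel $g_j^2D(\tau-\tau')$ located in cell $x_j$. Then

$$
\partial_j\ln R^H=\operatorname{Tr}\mathcal G\Sigma_j,\qquad\partial_j\mathcal G=\mathcal G\Sigma_j\mathcal G.
$$

We introduce

$$
q_j=\beta g_j^2G_{x_jx_j},\qquad\delta=\sum_jq_j^2. \tag{11}
$$

Replacing every $D$ by 1 in the time integrals gives

$$
\partial_jR^H\le q_jR^H,\qquad\partial_j^2R^H\le2q_j^2R^H,
$$

$$
\partial_j\gamma^H_{xy}\le g_j^2G_{xx_j}G_{x_jy},\qquad\partial_j^2\gamma^H_{xy}\le2q_jg_j^2G_{xx_j}G_{x_jy}.
$$

For $\delta<1$, Eq. (10) now yields $(1-\delta)R^H\le R\le R^H$ and

$$
(1-\delta)\gamma^H_{xy}-2Y_{xy}\le\gamma_{xy}\le\frac{\gamma^H_{xy}}{1-\delta},\qquad Y=\sum_jq_jg_j^2\,G|x_j\rangle\langle x_j|G. \tag{12}
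$$

For $\delta\le1/2$, the entries of $\gamma-\gamma^H$ are bounded in modulus by those of $2\delta\gamma^H+2Y$. The same comparison then holds for the norm and the trace. Finally, by (6),

$$
\|Y\|\le\operatorname{Tr}Y\le\delta\,T\|G\|\le\delta\left(N_0^H+\tfrac12\right).
$$

This proves the following statement.

**Result 1.** *For any finite cavity satisfying (5) and $\delta\le1/2$,*

$$
1-\delta\le\frac R{R^H}\le1,\qquad\|\gamma-\gamma^H\|\le\delta\,(4N_0^H+1),\qquad|N-N^H|\le\delta\,(4N^H+1). \tag{13}
$$

These bounds hold for every cell size, trap shape and arrangement of the atoms. They do not require the atoms to be weakly excited.

We now return to uniform filling. In this case

$$
G=(h+F)^{-1},\qquad\delta=\frac{\beta^2\kappa^4}{\rho}\sum_xG_{xx}^2. \tag{14}
$$

Each eigenmode of $h$, of energy $\varepsilon$, couples to one collective oscillator. The pair is described by a $2\times2$ matrix $M$ with diagonal entries $A=\varepsilon+\lambda$ and $\omega$, and off-diagonal entries $-\sqrt{\chi\omega}$. Its eigenvalues and their photon weights are

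$$
E_\pm=\frac{A+\omega\pm\Omega}2,\qquad c_\pm=\frac12\left(1\pm\frac{\varepsilon+\Delta}\Omega\right),\qquad\Omega=\sqrt{(\varepsilon+\Delta)^2+4\kappa^2s}.
$$

Thus $\gamma^H=\bar n(h)$, where

$$
\bar n(\varepsilon)=\frac{c_-}{e^{\beta E_-}-1}+\frac{c_+}{e^{\beta E_+}-1}. \tag{15}
$$

We write $\bar n_c$ for this function at $\mu=\mu_c$.

The occupation (15) increases with $\mu$, although the coupling $\kappa\sqrt s$ decreases. To see this, regard $A$, $\chi$ and $\omega$ as independent. The series $\bar n=\sum_{k\ge1}(e^{-k\beta M})_{11}$ shows that $\bar n$ decreases with $A$ and increases with $\chi$. It remains to show that it decreases with $\omega$.

The numbers $p_\pm=(A-\chi)c_\pm/E_\pm$ form a probability law on $\{E_-,E_+\}$. Its first three moments are $A-\chi$, $(A-\chi)A$ and $(A-\chi)(A^2+\chi\omega)$, and

$$
\bar n=\frac1{A-\chi}\sum_\pm p_\pm\Phi(E_\pm),\qquad\Phi(E)=\frac E{e^{\beta E}-1}. \tag{16}
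$$

With $u=\beta E$, the derivative $\Phi'''$ has the sign of $3\sinh u-u(2+\cosh u)$, whose Taylor coefficients are nonpositive. Hence $\Phi''$ decreases from $\beta/6$ to 0. The laws for $\omega'>\omega$ have the same first two moments, so their difference is a multiple of the third divided difference on their four points. It follows that $\bar n(\omega')-\bar n(\omega)=\chi(\omega'-\omega)\Phi'''(E)/6\le0$ for some $E>0$, as required.

At $\mu_c$ the law has mean $\varepsilon$ and variance $\varepsilon\lambda$, with $\lambda=\chi\le\beta\kappa^2/2$. Taylor's formula in (16) then gives

$$
0\le\bar n_c(\varepsilon)-\frac1{e^{\beta\varepsilon}-1}\le\frac{(\beta\kappa)^2}{24}. \tag{17}
$$

Let us take the limit of a long cavity with $0<\nu<2$. Denote the eigenvalues and eigenvectors of $h$ by $\varepsilon_i$ and $\phi_i$, $i\ge0$. The width of the lowest mode, in cells, is of order $\ell=L^{\nu/(\nu+2)}$. We use three standard facts about (1).

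(i) For continuous $f$, the Kac-Murdock-Szegő theorem [16] gives

$$
\frac1L\sum_if(\varepsilon_i)\to\int_{-1}^1d\xi\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,f\big(2t(1-\cos k)+V|\xi|^\nu\big).
$$

(ii) For fixed $i$, $\ell^2\varepsilon_i$ tends to the corresponding simple eigenvalue of $-t\,d^2/dy^2+V|y|^\nu$, and the rescaled eigenvector converges in norm. This follows from the min-max principle and linear interpolation in $y=x/\ell$.

(iii) For all $i\ge1$,

$$
\varepsilon_i-\varepsilon_0\ge c\,(i/L)^{2\nu/(\nu+2)}. \tag{18}
$$

For (iii), cut the chain into blocks of about $(t/E)^{1/2}$ cells, which lowers $h$. Each block has at most one level below $E$, and it has none unless it meets the region $V_x<E$. So $h$ has at most $C(1+LE^{1/\nu+1/2})$ levels below $E$. This proves (18) for large $i$, and (ii) covers the rest.

Suppose now that $\mu\to\mu_c$ in such a way that

$$
\eta\equiv\varepsilon_0+F(\mu)>0,\qquad\frac T{\eta L}\to\theta\in[0,\infty). \tag{19}
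$$

Every $\theta$ can be attained, since $F$ is continuous and changes sign at $\mu_c$. By (6) and (18), $\bar n(\varepsilon_0)=\theta L+o(L)$, and every other occupation is at most $C\ell^2=o(L)$.

The modes $1\le i\le bL$ together hold at most $CLb^{(2-\nu)/(2+\nu)}$ photons. On the remaining excited modes $\bar n\to\bar n_c$ uniformly. Applying (i) and then letting $b\to0$, we find $\sum_{i\ge1}\bar n(\varepsilon_i)=N_c+o(L)$, where in physical units

$$
N_c(T)=\int_{-aL}^{aL}dz\int_{-\pi/a}^{\pi/a}\frac{dk}{2\pi}\;\bar n_c\!\left(\frac{1-\cos ka}{ma^2}+U|z|^\nu\right). \tag{20}
$$

It remains to estimate $\delta$. Averaging over $\ell$ neighboring cells gives the Sobolev inequality $|v_x|^2\le C\ell\,\langle v,(h+\ell^{-2})v\rangle$. Hence $\phi_0(x)^2\le C/\ell$ and $[(h+\ell^{-2})^{-1}]_{xx}\le C\ell$. By (ii) and (18),

$$
G\le\eta^{-1}|\phi_0\rangle\langle\phi_0|+C(h+\ell^{-2})^{-1},\qquad\operatorname{Tr}G\le CL.
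$$

Since $\ell^2\le L$, we get $G_{xx}\le CL/\ell$, and (14) gives $\delta\le CL^2/(\rho\ell)$. When this tends to zero, Result 1 transfers the asymptotics above to the two-level atoms.

**Result 2.** *Let $0<\nu<2$, $L\to\infty$ and $\rho\ell/L^2\to\infty$. For the states (19) of the Hamiltonian (2), $N=N_c+\theta L+o(L)$ and*

$$
\frac{N_0}N=1-\frac{N_c(T)}N+o(1). \tag{21}
$$

*All other eigenvalues of $\gamma$ are $o(N)$. For $\theta>0$ the condensate wave function approaches $\phi_0$. The critical line is $N=N_c(T_C)$, with $N_c$ given by (15) and (20).*

For fixed $\mu<\mu_c$ one has $\|G\|\le1/F$ and $\delta\le CL/\rho$, so $N_0$ stays bounded. By the monotonicity of (15), $N_c$ is to leading order the largest photon number that these normal states can hold. For $\nu=1$, $\phi_0$ is the Airy function of width $(2mU)^{-1/3}$ found in [6], now at any coupling and temperature.

The hypothesis $\rho\ell\gg L^2$ says that the number of atoms in the lowest mode greatly exceeds $N^2$. This is the large-reservoir regime known from dye microcavities [10,11].

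For $a\to0$ and a deep trap, Eq. (20) becomes

$$
N_c=\frac{\sqrt{2m}\,B(1/\nu,1/2)}{\pi\nu U^{1/\nu}}\int_0^\infty\varepsilon^{1/\nu-1/2}\,\bar n_c(\varepsilon)\,d\varepsilon, \tag{22}
$$

where $B$ is Euler's beta function. Thermally excited atoms give $\bar n_c$ the tail $\kappa^2/[\varepsilon^2(e^{\beta\omega}+1)]$. Thus (22) converges for $2/3<\nu<2$, while for smaller $\nu$ the finite length in (20) must be kept.

Let $N_c^{(0)}$ be the value of (22) for bare photons. As $T\to0$ at fixed $\beta\varepsilon$,

$$
\bar n_c\to\frac{C_0^2}{e^{\beta C_0^2\varepsilon}-1},\qquad C_0^2=\frac12\left(1+\frac{|\Delta|}{\sqrt{\Delta^2+4\kappa^2}}\right),
$$

so that $N_c/N_c^{(0)}\to C_0^{1-2/\nu}$. With $N=C_0^2N_{\rm pol}$ this is exactly the result of [6]. For $T\gg\kappa$, Eq. (17) shows that the bare-photon occupation is recovered instead. In a resonant bicone, $N_c/N_c^{(0)}$ therefore goes from $\sqrt2$ at low temperature to 1 at high temperature, whereas the ideal-polariton model gives $\sqrt2$ throughout.

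The rubidium parameters of [6] are $T=530$ K, $|\Delta|/2\pi=11$ THz, $\kappa/|\Delta|=0.057$, and $N_M=5000$ atoms in the lowest mode. They give $\beta\omega\approx1$, so about 27% of the atoms are excited and the low-excitation assumption fails. Our bounds remain useful. Keeping only the lowest mode in $G$, we estimate $\delta\sim(\beta\kappa)^4N_0^2/N_M\approx5\times10^{-4}$ for $N_0=500$. The right-hand side of (17) is $1.4\times10^{-4}$. The high critical temperature predicted in [6] thus survives outside the conditions under which it was derived.

## IV. CONDENSATE PROPERTIES ABOVE THE THRESHOLD

We now fix $\mu_c<\mu<0$, allow any $\nu>0$, and let $L,\rho\to\infty$ at any relative rate. The Hopfield model is unstable here, and only saturation limits the photon number.

In a classical field with $u$ photons per atom, the free energy per atom is

$$
f_x(u)=(V_x+\lambda)u+\frac\omega2-T\ln\left[2\cosh\frac{\beta\Lambda}2\right],\qquad\Lambda=\sqrt{\omega^2+4\kappa^2u}. \tag{23}
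$$

Since $f_x''>0$ and $f_x'(\infty)\ge\lambda$, there is a unique minimizer $r_x^2\ge0$. It is positive where $V_x<-F(\mu)$, and there it solves

$$
V_x+\lambda=\frac{\kappa^2}{\Lambda}\tanh\frac{\beta\Lambda}2. \tag{24}
$$

The amplitude $r_x$ is a continuous nonincreasing function of $|x|/L$. Convexity gives

$$
f_x(u)-f_x(r_x^2)\ge c\min\left\{(u-r_x^2)^2,\,|u-r_x^2|\right\}. \tag{25}
$$

We first show that this profile is exact. Let $\Pi_\psi$ project on the coherent state with amplitudes $\sqrt\rho\,\psi_x$, and let $dm=\prod_x\rho\,d^2\psi_x/\pi$. We write $\mathbb E$ for the average over the Husimi distribution $\langle\Pi_\psi\rangle\,dm$, so that $\gamma+1=\rho\,\mathbb E|\psi\rangle\langle\psi|$. Define the excess energy

$$
\mathcal E(\psi)=t\sum_x|\psi_{x+1}-\psi_x|^2+\sum_x\left[f_x(|\psi_x|^2)-f_x(r_x^2)\right]\ge0, \tag{26}
$$

and the operator $X=\frac\rho2\int\mathcal E\,\Pi_\psi\,dm$.

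For Hermitian atomic matrices $k(\psi)$, the Berezin-Lieb inequality [13,17] states that

$$
\operatorname{Tr}\exp\Big[-\beta\!\int\Pi_\psi\otimes k(\psi)\,dm\Big]\le\int\operatorname{Tr}_{\rm at}e^{-\beta k(\psi)}\,dm.
$$

The symbol $k$ of $K$ is obtained by substituting $\sqrt\rho\,\psi_x$ for $a_x$ and subtracting $\operatorname{Tr}(h+\lambda)\le CL$. With $f_*=\sum_xf_x(r_x^2)$, we find

$$
\operatorname{Tr}e^{-\beta(K-X)}\le e^{CL-\beta\rho f_*}\int e^{-\beta\rho\mathcal E/2}dm\le\rho\,e^{C'L-\beta\rho f_*}. \tag{27}
$$

In the last step we kept only the gradient terms and the $x=0$ term of (26). Each of the $2L$ Gaussian integrals is then independent of $\rho$.

As a trial state we take the coherent state $\psi=r$, with the atoms in equilibrium in this field. It gives $\ln Z\ge-\beta\rho[f_*+\mathcal E(r)]$. Here $\mathcal E(r)\le2tr_0\max_x|r_{x+1}-r_x|=o(1)$. The Peierls-Bogoliubov inequality $Ze^{\beta\langle X\rangle}\le\operatorname{Tr}e^{-\beta(K-X)}$ now yields

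$$
\mathbb E\,\mathcal E\le CL/\rho+o(1). \tag{28}
$$

By (25), $\sum_x\big||\psi_x|^2-r_x^2\big|\le C(\mathcal E+\sqrt{L\mathcal E})$. Therefore

$$
\sum_x|\gamma_{xx}-\rho r_x^2|=o(\rho L), \tag{29}
$$

and in particular $N$ is of order $\rho L$.

The density profile does not tell us whether there is a condensate. The gradient term in (28) bounds the squared phase difference across the cavity only by a quantity of order at least $L^2/\rho$. To reach the correct order $L/\rho$ we use a special property of 1D: any weighted sum of currents is the time derivative of a weighted sum of densities.

Fix $r_*>0$, on which the constants may now depend, and an interval $I$ where $r_x\ge r_*$. For $x_1<x_2$ in $I$, put

$$
J=\sum_{x_1\le x<x_2}A_x\,\frac{a_x^\dagger a_{x+1}-a_{x+1}^\dagger a_x}{2i},\qquad A_x=\frac1{\rho\,r_xr_{x+1}}. \tag{30}
$$

Let $Q=\sum_x\xi_x\mathcal N_x$, where $\xi_{x+1}-\xi_x=A_x$ on these bonds and is zero elsewhere. The atom-field coupling commutes with $Q$, so

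$$
[K,Q]=-2itJ,\qquad[Q,[K,Q]]=t\sum_xA_x^2\left(a_x^\dagger a_{x+1}+{\rm h.c.}\right). \tag{31}
$$

In an eigenbasis of $K$, the inequality $\coth v\le1/v+v/3$ gives, cf. [18],

$$
\langle J^2\rangle\le\frac T{4t^2}\langle[Q,[K,Q]]\rangle+\frac\beta{12}\langle[J,[K,J]]\rangle. \tag{32}
$$

Let $w_I=\sum(\gamma_{xx}+\rho)$, summed over $I$ and its adjacent cells. Write $J=\sum\mathsf B_{xy}a_x^\dagger a_y$. The matrix $\mathsf B$ is traceless, is supported in $I$, and has $\|\mathsf B\|\le C/\rho$.

The photon part of $[J,[K,J]]$ has the matrix $[\mathsf B,[h,\mathsf B]]$. The coupling part is $\kappa\rho^{-1/2}\sum_j[(\mathsf B^2a)_{x_j}\sigma_j^++{\rm h.c.}]$. The sum of the $\sigma_j^+$ in one cell has norm at most $\rho$. By the Cauchy-Schwarz inequality, both terms in (32) are therefore at most $Cw_I/\rho^2$.

The classical counterpart of $J$ is $J(\psi)=\rho\langle\psi,\mathsf B\psi\rangle$. Anti-normal ordering gives

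$$
\mathbb E\,J(\psi)^2=\langle J^2\rangle+\operatorname{Tr}\mathsf B^2(\gamma+1)\le Cw_I/\rho^2. \tag{33}
$$

Next we relate $J(\psi)$ to the phases $\varphi_x=\arg\psi_x$. Let $\mathcal E_I$ be the part of (26) within $I$. By (25), $\sum_I(|\psi_x|-r_x)^2\le C\mathcal E_I$.

If $\mathcal E_I$ is below a small constant, then $r_*/2\le|\psi_x|\le C$ on $I$. The phase increments $\vartheta_x\in(-\pi,\pi]$ then obey $\sum\vartheta_x^2\le C\mathcal E_I$, and hence

$$
J(\psi)=\sum_x\frac{|\psi_x\psi_{x+1}|}{r_xr_{x+1}}\sin\vartheta_x=\sum_x\vartheta_x+O(\mathcal E_I).
$$

It follows that $|e^{i\varphi_{x_2}}-e^{i\varphi_{x_1}}|^2\le2J(\psi)^2+C\mathcal E_I$. This also holds when $\mathcal E_I$ is not small, because the left side never exceeds 4. Averaging, we obtain

$$
\mathbb E\left|e^{i\varphi_{x_2}}-e^{i\varphi_{x_1}}\right|^2\le CS_I,\qquad S_I=\frac{w_I}{\rho^2}+\mathbb E\,\mathcal E_I. \tag{34}
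$$

Let $v$ be the restriction of $r$ to $I$, and $x_1$ the left end of $I$. Then $\mathbb E\sum_I|\psi_x-e^{i\varphi_{x_1}}v_x|^2\le CS_I\|v\|^2$, so

$$
N_0\ge\frac{\langle v,\gamma v\rangle}{\|v\|^2}\ge\rho\|v\|^2\left(1-C\sqrt{S_I}\right)-1. \tag{35}
$$

If $\rho/L\to\infty$, take $I=\{x:r_x\ge r_*\}$. By (28) and (29), $S_I\to0$. Letting $r_*\to0$ afterwards gives $N_0/N\to1$, with a condensate wave function proportional to $r$.

If only $\rho\ge cL$, divide the region $r_x\ge r_0/2$ into intervals of $\lfloor bL\rfloor$ cells. By (28) and (29), at least one of them has $S_I\le Cb+o(1)$, with $C$ independent of $b$. For small fixed $b$, Eq. (35) keeps $N_0/N$ away from zero.

For the converse we use Bogoliubov's inequality, as in [19]. For Hermitian $Q$ and $O$ it reads

$$
|\langle[Q,O]\rangle|^2\le\beta\langle O^2\rangle\langle[Q,[K,Q]]\rangle.
$$

Choose $Q=\sum_xx\,\mathcal N_x$ and $O_{xy}=i(a_x^\dagger a_y-a_y^\dagger a_x)$. The matrix $\gamma$ is real, and the double commutator has expectation at most $2tN$. Thus

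$$
\sum_{xy}(x-y)^2\gamma_{xy}^2\le\frac{\beta tN}2\sum_{xy}\langle O_{xy}^2\rangle. \tag{36}
$$

The sum on the right is unchanged by a real orthogonal change of modes. Take a basis containing the top eigenvector $\phi$ of $\gamma$. In terms of its occupation numbers, $O_{ik}^2\le4\hat n_i\hat n_k+2\hat n_i+2\hat n_k$ for $i\ne k$. With $\hat N$ the photon number operator, this gives

$$
\sum_{xy}O_{xy}^2\le8\hat N(\hat N-\hat n_\phi)+8L\hat N.
$$

The bound (27) at chemical potential $\mu/2$, together with $Z\ge1$, gives $\langle e^{\beta\lambda\mathcal N/2}\rangle\le e^{C\rho L}$. Since $\hat N\le\mathcal N$, we may replace the first factor $\hat N$ by $C\rho L\le C'N$, with an exponentially small error. Hence

$$
\sum_{xy}(x-y)^2\gamma_{xy}^2\le CN^2(N-N_0+L). \tag{37}
$$

Split $N_0=\sum\phi_x\gamma_{xy}\phi_y$ at $|x-y|=bL$. Since $\gamma_{xy}^2\le\gamma_{xx}\gamma_{yy}$, the near part is at most $\max_x\sum_{|y-x|\le bL}\gamma_{yy}$, which (29) controls. For the far part we use the Cauchy-Schwarz inequality and (37). For every fixed $b>0$, and with $C$ independent of $b$,

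$$
\frac{N_0}N\le Cb+\frac Cb\left[\frac\rho L\left(1-\frac{N_0}N\right)\right]^{1/2}+o(1). \tag{38}
$$

If $\rho/L\to0$, this forces $N_0/N\to0$. If $\rho/L$ stays bounded, it excludes $N_0/N\to1$. Applying these conclusions and those from (35) to subsequences completes the proof of our last result.

**Result 3.** *Let $\nu>0$, $\mu_c<\mu<0$ and $L,\rho\to\infty$. The photon density is given by (24) and (29), and*

$$
\frac{N_0}N\to1\iff\frac\rho L\to\infty,\qquad\qquad\frac{N_0}N\to0\iff\frac\rho L\to0. \tag{39}
$$

*In the first case the condensate wave function is asymptotically proportional to $r_x$.*

The total atom number is $\rho(2L+1)$, so the borderline is $N_{\rm at}\sim L^2$. Physically, $\rho/L$ measures the phase coherence length in units of the cavity length. Equation (39) thus proves, for the atom-light system, the criterion that Petrov, Shlyapnikov and Walraven obtained for atomic gases from a harmonic theory of phase fluctuations [2].

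When $\rho/L\to\infty$, Result 1 also shows that $N_0$ is bounded for fixed $\mu<\mu_c$ and any $\nu$, while $N$ is of order $L$. The limiting condensate fraction then jumps from 0 to 1 at $\mu_c$ in every power-law trap, including the harmonic one. The restriction $\nu<2$ is needed only to make the critical photon number (20) finite.

## V. CONCLUSIONS

We have derived polariton BEC in a waveguide cavity directly from two-level atoms coupled to light. The bounds (13) control the Gaussian theory in a finite cavity. They lead to the critical line (20), which includes both polariton branches and the thermal excitation of the atoms, and which contains the formula of [6] as its low-temperature limit. Above threshold, Eq. (39) separates a true condensate from a state with the same density profile and no global phase.

Two limitations remain. First, we have not treated the narrow crossover in which $\mu\to\mu_c$ while $N_0^2$ is comparable to or larger than the number of atoms in the lowest mode. Second, the model assumes thermal equilibrium, atoms at rest and one lossless transverse mode, and Results 2 and 3 are proved at a fixed cell size. Whether optical collisions establish equilibrium within the photon lifetime is a separate, kinetic question.
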